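\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\def\CF{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\CR{\mathcal{R}}
\def\om{\omega}
\def\Om{\Omega}
\def\w{\wedge}
\def\dpa{\partial_{+A}}
\def\dma{\partial_{-A}}
\def\bbe{\bar{\beta}}

\begin{document}

\title{\bf Twisted Primitive Cohomology and a Symmetry\\ of the Cone Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Tseng and Zhou on the primitive complex
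twisted by a symplectically flat connection. The curvature of such a connection
is a product $\Phi\,\om$, and the two factors enter the twisted cone complex
symmetrically. One lemma on $2\times2$ matrices of operators eliminates either
factor. Eliminating $\om$ constructs the twisted primitive complex and shows
that it is homotopy equivalent to the cone. Eliminating $\Phi$ gives a long
exact sequence, from which we read off the vanishing theorem and the local
cohomologies.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be a vector bundle over a manifold $M$, with covariant derivative $d_A$
and curvature $F$. When $F=0$, the forms $\Om^*(M,E)$ make up a complex. Its
cohomology $H^*(M,E)$ is easy to find locally, since a parallel frame reduces
the problem to the Poincar\'e lemma. On a symplectic manifold, there is a weaker
curvature condition that still leads to a complex.

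\begin{defn}[\cite{ES2,TZ}]
A connection on a vector bundle $E$ over $(M^{2n},\om)$ is
\textbf{symplectically flat} if
\begin{equation}\label{sf}
F=\Phi\,\om\,,\qquad d_A\Phi=0
\end{equation}
for some $\Phi\in\Om^0(M,\mathrm{End}\,E)$.
\end{defn}

The complex in question is built from the spaces $P^k=P^k(M,E)$ of primitive
$E$-valued forms. The derivative of a primitive form splits as
$d_A\beta=\dpa\beta+\om\w\dma\beta$, with $\dpa\beta$ and $\dma\beta$ primitive.
Taking two copies $P^k_\pm$ of each $P^k$, one forms the sequence
\begin{equation}\label{prim}
\xymatrix@R=28pt@C=32pt{
0\ar[r] & P^0_+\ar[r]^-{\dpa} & P^1_+\ar[r]^-{\dpa} & \cdots\ar[r]^-{\dpa}
 & P^n_+\ar[d]^-{-\dpa\dma+\Phi}\\
0 & P^0_-\ar[l] & P^1_-\ar[l]_-{-\dma} & \cdots\ar[l]_-{-\dma}
 & P^n_-\ar[l]_-{-\dma}
}
\end{equation}
in which $P^k_+$ has degree $k$ and $P^k_-$ has degree $2n+1-k$. As in
\cite{TZ}, we denote this sequence by $\CF^*$, its arrows by $m'_1$, and its
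cohomologies by $PH^k_\pm(M,E)$. A second complex is the twisted cone
$\CC^j=\Om^j(M,E)\oplus\theta\,\Om^{j-1}(M,E)$, where $\theta$ is a formal
symbol of degree one and
\begin{equation}\label{cone}
D_\CC(\eta+\theta\xi)=d_A\eta+\om\w\xi-\theta\,(\Phi\eta+d_A\xi)\,.
\end{equation}
Its cohomology is written $H^*_\CC(M,E)$.

Our aim is a simple proof of the following theorem. It collects the main results
of Tseng and Zhou on these complexes
\cite[Section 2.2, Theorems 4.2, 4.4, 4.11, Corollaries 4.12, 4.13]{TZ}.

\begin{thm}\label{main}
Let $E$ be a vector bundle with a symplectically flat connection over any
symplectic manifold $(M^{2n},\om)$, $n\geq1$.
\begin{enumerate}[(i)]
\item Both $\CF^*$ and $\CC^*$ are complexes. The map $g:\CF^*\to\CC^*$ given by
\begin{equation}\label{gdef}
g(\beta)=\beta-\theta\,\dma\beta\quad(\beta\in P^k_+)\,,\qquad
g(\bbe)=-\theta\,\om^{n-k}\w\bbe\quad(\bbe\in P^k_-)
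\end{equation}
is a chain homotopy equivalence. In particular, $PH^*(M,E)\cong H^*_\CC(M,E)$.
\item If $\Phi$ is invertible, then $PH^*(M,E)=H^*_\CC(M,E)=0$.
\item Let $U\subset M$ be a contractible open set and let $d\lambda=\om$ on $U$.
There is a trivialization $E|_U\cong U\times V$ in which $\Phi$ is constant and
$d_A=d+\Phi\lambda$. In any such trivialization,
\begin{align*}
PH^0_+(U,E)&=\ker\Phi\,, & PH^1_+(U,E)&=\lambda\,\coker\Phi\,,\\
H^0_\CC(U,E)&=\ker\Phi\,, & H^1_\CC(U,E)&=(\lambda-\theta)\coker\Phi\,,
\end{align*}
and all the other groups $PH^k_\pm(U,E)$ and $H^j_\CC(U,E)$ vanish.
\end{enumerate}
\end{thm}

In (iii), the classes are represented by constant sections. For example, the
formula for $PH^1_+$ means that $v\mapsto[\lambda v]$ induces an isomorphism
from $V/\Phi V$.

Let us recall how these statements have been proved before. The untwisted
complex was found by Tseng and Yau \cite{TY2} and is also known as the
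Rumin--Seshadri complex (see \cite{ES2} for its history). It was obtained from
the cone by a spectral sequence in \cite{BEGN}, and compared with the cone
through explicit maps by Tanaka and Tseng \cite{TT}. Tseng and Zhou twist those
maps and verify the required identities in each range of degrees. Separately,
they find the local cohomologies in five cases, using $A_\infty$ products and
the Poincar\'e lemmas for the untwisted primitive operators.

The closest work to ours is that of Eastwood and Slov\'ak, who had already
obtained the twisted complex, the twisted cone and their local cohomologies
\cite[Lemma 9, Theorem 4]{ES1}, \cite[Lemma 1, Theorem 1]{ES2}. Their proof has
two independent parts. A diagram chase with the flat connection
$d_A-\lambda\Phi$ computes the local cohomology of the cone. A spectral sequence
then passes from the cone to \eqref{prim}; in \cite{ES2} this step is instead
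done by hand in two representative degrees. For the cone alone, there is also a
quick direct proof of (ii) \cite[Section 3]{Zh}.

Our observation is that the two parts are instances of one computation. With
$L=\om\,\w$, the cone differential is the matrix
\[
D_\CC=\begin{pmatrix} d_A & L\\ -\Phi & -d_A\end{pmatrix},
\qquad d_A^{\,2}=L\Phi\,.
\]
Up to an overall sign, exchanging the two summands of the cone exchanges $L$ and
$\Phi$. Hence a lemma that removes the invertible part of $L$ will also remove
the invertible part of $\Phi$. Table \ref{tab} shows what remains in each case.
Besides this lemma, we need only the Lefschetz decomposition, the long exact
cohomology sequence, and the standard facts about parallel frames and the
ordinary Poincar\'e lemma. No spectral sequence or $A_\infty$ structure is used,
and no identity among the operators $\partial_{\pm A}$ has to be checked.

\begin{table}[ht]
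\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & Eliminating $L$ & Eliminating $\Phi$\\ \hline
Cokernel & $P^*_+$ & $\Om^*(M,\coker\Phi)$\\ \hline
Kernel & $P^*_-$ & $\Om^*(M,\ker\Phi)$\\ \hline
Result & Theorem \ref{main}(i) & Theorem \ref{main}(ii), (iii)
\end{tabular}}
\caption{The two reductions of the twisted cone complex.}\label{tab}
\end{table}

The ingredients of the lemma are known. Its projection $1-DH-HD$ is the one
Rumin used for the de Rham complex \cite{Rumin}, and we follow the presentation
of Case \cite{Case}. The relation $d_A^{\,2}=L\Phi$ makes $d_A$ a matrix
factorization in the sense of \cite{Eis}, and exchanging the factors is a
familiar operation in that subject. What we add is the use of this symmetry to
obtain all of Theorem \ref{main} from a single reduction.

In Section 2 we fix notation and prove the lemma. In Section 3 we apply it,
first to $L$ and then to $\Phi$.

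\section{Reducing the twisted cone complex}

\subsection{Preliminaries: Lefschetz decomposition}

For $0\leq s\leq n$, let $P^s$ be the kernel of $L^{n-s+1}$ on $\Om^s(M,E)$, and
put $P^s=0$ for other $s$. The Lefschetz decomposition is the pointwise
statement that
\begin{equation}\label{lef}
\Om^*(M,E)=\bigoplus_{s=0}^n\ \bigoplus_{r=0}^{n-s}L^rP^s\,,
\qquad L^{n-s}\text{ is injective on }P^s
\end{equation}
(see \cite[Proposition 1.2.30]{Huy}). Let $\Pi$ be the projection onto the
summands with $r=0$. Define $L^{-1}$ to be zero on these summands, and set
$L^{-1}L^r\beta=L^{r-1}\beta$ for $\beta\in P^s$ and $1\leq r\leq n-s$. Then
\begin{equation}\label{Linv}
LL^{-1}L=L\,,\quad L^{-1}LL^{-1}=L^{-1}\,,\quad
\ker L^{-1}=\bigoplus_k P^k\,,\quad \ker L=\bigoplus_k L^{n-k}P^k\,.
\end{equation}

By \eqref{sf} and $d\om=0$, the operators $d_A$, $L$ and $\Phi$ on $\Om^*(M,E)$
commute with one another, and $d_A^{\,2}=L\Phi$. For $\beta\in P^k$ we have
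$L^{n-k+1}d_A\beta=d_AL^{n-k+1}\beta=0$, so \eqref{lef} gives
$d_A\beta\in P^{k+1}\oplus LP^{k-1}$. This is the splitting used in the
introduction, with
\[
\dpa\beta=\Pi\,d_A\beta\,,\qquad \dma\beta=L^{-1}d_A\beta\,.
\]

\subsection{The reduction lemma}

Let $d$, $X$, $Y$ be commuting linear operators on a vector space $W$, with
$d^2=XY$. On $W\oplus W$, set
\[
D=D_{X,Y}=\begin{pmatrix} d & X\\ -Y & -d\end{pmatrix},
\qquad\text{so that}\qquad
D^2=\begin{pmatrix} d^2-XY & [d,X]\\ {[d,Y]} & d^2-YX\end{pmatrix}=0\,.
\]
Let $h$ be a linear operator on $W$ with $XhX=X$ and $hXh=h$. It need not
commute with $d$, $X$ or $Y$. Then $p=1-Xh$ is the projection onto $\ker h$
along $\im X$, and $q=1-hX$ is the projection onto $\ker X$ along $\im h$.

\begin{lem}\label{red}
On $\ker h\oplus\ker X$, the operator
\begin{equation}\label{delta}
\delta(\beta,\gamma)=\big(\,p\,d\beta\,,\ q\,(dhd-Y)\beta-d\gamma\,\big)
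\end{equation}
squares to zero, and $g(\beta,\gamma)=(\beta,\gamma-hd\beta)$ is an injective
chain homotopy equivalence from $(\ker h\oplus\ker X,\delta)$ to
$(W\oplus W,D)$.
\end{lem}

\begin{proof}
Put $H(\eta,\xi)=(0,h\eta)$. Then $HD(\eta,\xi)=(0,hd\eta+hX\xi)$, and so
$H^2=0$ and $HDH=H$. The subspace $R=\ker H\cap\ker HD$ is preserved by $D$. The
operator
\[
\pi=1-DH-HD
\]
commutes with $D$ and is the identity on $R$. It takes values in $R$, because
$H\pi=0$ and hence $HD\pi=H\pi D=0$. As $\pi$ is homotopic to the identity, the
inclusion of $R$ in $W\oplus W$ is a chain homotopy equivalence.

A pair $(\eta,\xi)$ lies in $R$ exactly when $h\eta=0$ and $hX(\xi+hd\eta)=0$.
Since $\ker hX=\ker X$, the map $g$ is a bijection onto $R$, and its inverse is
$(\eta,\xi)\mapsto(\eta,q\xi)$. Finally,
\[
Dg(\beta,\gamma)=\big(\,p\,d\beta\,,\ (dhd-Y)\beta-d\gamma\,\big)\,,
\]
and $d\gamma\in\ker X$ because $d$ commutes with $X$. Thus $g^{-1}Dg=\delta$.
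\end{proof}

We will take $W=\Om^*(M,E)$ and $d=d_A$. By \eqref{cone}, there are two ways to
identify $W\oplus W$ with the cone:
\begin{align}
(a,b)&\mapsto a+\theta b &&\text{turns } D_{L,\Phi}\text{ into } D_\CC\,,
\label{first}\\
(a,b)&\mapsto b+\theta a &&\text{turns } D_{\Phi,L}\text{ into } -D_\CC\,.
\label{second}
\end{align}
In both applications $H$ will lower the cone degree by one, so the homotopy
equivalences will respect the grading.

\section{Calculation of twisted cohomology}

\subsection{Eliminating $\om$: the twisted primitive complex}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Apply Lemma \ref{red} through \eqref{first}, with $X=L$, $Y=\Phi$ and
$h=L^{-1}$. By \eqref{Linv}, we may identify $\CF^*$ with $\ker h\oplus\ker X$ by
\[
P^k_+\ni\beta\mapsto(\beta,0)\,,\qquad
P^k_-\ni\bbe\mapsto(0,-L^{n-k}\bbe)\,.
\]
The map $g$ of the lemma then becomes \eqref{gdef}, and it only remains to
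recognize $\delta$ as $m'_1$.

Here $p=\Pi$, while $q$ keeps only the summands $L^{n-s}P^s$ of \eqref{lef}. So
$q=0$ on forms of degree less than $n$, and $q=\Pi$ on forms of degree $n$. For
$\beta\in P^k_+$, formula \eqref{delta} therefore reads
\[
\delta(\beta,0)=\big(\dpa\beta,\ q(d_A\dma\beta-\Phi\beta)\big)=
\begin{cases}
(\dpa\beta,\,0)\,, & k<n\,,\\
\big(0,\,(\dpa\dma-\Phi)\beta\big)\,, & k=n\,.
\end{cases}
\]
For $\bbe\in P^k_-$, we have $L^{n-k}P^{k+1}=0$, and hence
\[
\delta(0,-L^{n-k}\bbe)=(0,\,L^{n-k}d_A\bbe)=(0,\,L^{n-k+1}\dma\bbe)\,.
\]
Under our identification, these are the three kinds of arrows in \eqref{prim}.
\end{proof}

\begin{rmk}
The lemma also shows that \eqref{prim} is elliptic. For a nonzero covector
$\zeta$ at $x$, take $W=\Lambda^*T_x^*M\otimes E_x$, $d=\zeta\,\w$, $X=L$ and
$Y=0$. Then $\delta$ is the symbol of $m'_1$. It is exact because $D$ is the
cone of a chain map between exact complexes.
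\end{rmk}

\subsection{Eliminating $\Phi$: global cohomologies}

Since $\Phi$ commutes with parallel transport, its rank is constant on each
component of $M$. Hence $K=\ker\Phi$ and $Q=E/\im\Phi$ are vector bundles, and
both inherit a connection from $d_A$. These connections are flat, because the
curvature $\Phi\,\om$ acts by zero on $K$ and on $Q$.

\begin{prop}\label{les}
There is a long exact sequence
\[
\cdots\to H^j(M,K)\xrightarrow{\ i\ }H^j_\CC(M,E)\xrightarrow{\ \rho\ }
H^{j-1}(M,Q)\to H^{j+1}(M,K)\to\cdots
\]
in which $i[\gamma]=[\gamma]$ and $\rho[\eta+\theta\xi]=[\xi \bmod \im\Phi]$.
\end{prop}

\begin{proof}
Choose complementary subbundles, $E=K\oplus K'=\im\Phi\oplus Q'$. Let $h$ be the
bundle map that is zero on $Q'$ and inverse to $\Phi:K'\to\im\Phi$ on $\im\Phi$.
Then $\Phi h\Phi=\Phi$ and $h\Phi h=h$. If we identify $\ker h=Q'$ with $Q$,
then $p$ is the quotient map and $p\,d_A$ is the flat connection of $Q$.

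Apply Lemma \ref{red} through \eqref{second}, with $X=\Phi$ and $Y=L$. It shows
that $\CC^*$ is homotopy equivalent to
$\CR^*=\Om^*(M,K)\oplus\theta\,\Om^{*-1}(M,Q)$ with the differential
\[
\gamma+\theta\beta\ \mapsto\ d_A\gamma+q\,(L-d_Ahd_A)\beta-\theta\,p\,d_A\beta\,.
\]
This differential is triangular, so we have a short exact sequence of complexes
\[
0\to\big(\Om^*(M,K),d_A\big)\to\CR^*\to\big(\Om^{*-1}(M,Q),-d_A\big)\to0\,.
\]
Take its long exact sequence. The equivalence $\CR^*\to\CC^*$ sends
$\gamma+\theta\beta$ to $\gamma-hd_A\beta+\theta\beta$. It fixes $\Om^*(M,K)$
and does not change the $\theta$-component, which gives the stated formulas for
$i$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $\Phi$ is invertible, then $K=Q=0$. Hence $H^*_\CC(M,E)=0$ by Proposition
\ref{les}, and $PH^*(M,E)=0$ by part (i).
\end{proof}

For $\Phi=0$, Proposition \ref{les} is the usual Gysin-type sequence of the cone
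(see \cite{TT}). In general, a sequence of this shape can also be deduced from
the local result of Eastwood and Slov\'ak by a hypercohomology spectral
sequence; see also \cite[Section 4]{CS} for related exact sequences. Here the
global statement comes first, and the local one is a special case.

\subsection{Local cohomologies}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Over the contractible set $U$, the flat bundles $K$ and $Q$ have parallel frames.
By the Poincar\'e lemma, they have no cohomology in positive degrees. Proposition
\ref{les} therefore gives
\begin{equation}\label{loc}
i:H^0(U,K)\cong H^0_\CC(U,E)\,,\quad
\rho:H^1_\CC(U,E)\cong H^0(U,Q)\,,\quad
H^j_\CC(U,E)=0\ \ (j\geq2)\,.
\end{equation}
By part (i), the same holds for $\CF^*$. Note that each $P^k_-$ has degree at
least $n+1\geq2$.

It remains to write down the representatives. The trivialization is found as in
\cite{ES2,TZ}. By \eqref{sf}, the connection $d_A-\lambda\Phi$ has curvature
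$F-\Phi\,d\lambda=0$, and $\Phi$ is parallel for it. In a parallel frame of this
connection, $\Phi$ is constant and $d_A=d+\Phi\lambda$.

In any such frame, $d_A$ induces the trivial connection on $K$ and on $Q$. So
$H^0(U,K)=\ker\Phi\subset V$ and $H^0(U,Q)=V/\Phi V$. As $g$ is the identity on
$P^0_+$, this settles degree zero. For a constant $v\in V$ we have
$d_Av=\lambda\,\Phi v$ and $d_A(\lambda v)=\om v$. Consequently,
\[
g(\lambda v)=(\lambda-\theta)v\,,\qquad
D_\CC\big((\lambda-\theta)v\big)=0\,,\qquad
\rho\big[(\lambda-\theta)v\big]=-v \bmod \Phi V\,.
\]
By \eqref{loc}, the map $v\mapsto[(\lambda-\theta)v]$ induces an isomorphism
$V/\Phi V\cong H^1_\CC(U,E)$. Since $g$ is an injective chain map and an
isomorphism on cohomology, $\lambda v$ is $m'_1$-closed and
$v\mapsto[\lambda v]$ induces an isomorphism $V/\Phi V\cong PH^1_+(U,E)$.
\end{proof}

\begin{rmk}
Tseng and Zhou also place $m'_1$ in a general algebraic setting
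\cite[Theorem 2.3]{TZ}. Let $A$ be a degree one element of an $A_\infty$-algebra.
For $B$ in the algebra or in a module over it, put
$m'_1(B)=\sum_k\epsilon_k\,m_k(A,\ldots,A,B)$, where
$\epsilon_k=(-1)^{(k-1)(k-2)/2}$ and the sums are assumed finite. Then
$m'_1(A)=0$ implies $(m'_1)^2=0$. We have not used this result, and we claim no
improvement of their argument, which in brief is as follows. Evaluate the
relation
\[
\sum_{r+s+t=k}(-1)^{r+st}\,
m_{r+t+1}(\mathbf 1^{\otimes r}\otimes m_s\otimes\mathbf 1^{\otimes t})=0
\]
on $\epsilon_k\,A^{\otimes(k-1)}\otimes B$ and sum over $k$. Including the Koszul
sign, each term has coefficient
$(-1)^{r+st+rs}\epsilon_k=(-1)^t\epsilon_{r+t+1}\epsilon_s$. The terms with $t=0$
add up to $(m'_1)^2B$. For fixed $r$ and fixed $t\geq1$, the sum over $s$ has
$m'_1(A)$ as one of its arguments and so vanishes.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BEGN} R.~L. Bryant, M.~G. Eastwood, A.~R. Gover and K.~Neusser,
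\emph{Some differential complexes within and beyond parabolic geometry},
arXiv:1112.2142.

\bibitem{CS} A.~\v{C}ap and T.~Sala\v{c}, \emph{Parabolic conformally symplectic
structures III; Invariant differential operators and complexes},
arXiv:1701.01306.

\bibitem{Case} J.~S. Case, \emph{A simple construction of the Rumin algebra},
C. R. Math. \textbf{361} (2023), 1375--1382.

\bibitem{ES1} M.~Eastwood and J.~Slov\'ak, \emph{Conformally Fedosov manifolds},
arXiv:1210.5597.

\bibitem{ES2} M.~Eastwood and J.~Slov\'ak, \emph{Calculus on symplectic
manifolds}, Arch. Math. (Brno) \textbf{54} (2018), 265--280; arXiv:1709.03059.

\bibitem{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection,
with an application to group representations}, Trans. Amer. Math. Soc.
\textbf{260} (1980), 35--64.

\bibitem{Huy} D.~Huybrechts, \emph{Complex Geometry: An Introduction}, Springer,
2005.

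\bibitem{Rumin} M.~Rumin, \emph{Differential geometry on C-C spaces and
application to the Novikov--Shubin numbers of nilpotent Lie groups},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 985--990.

\bibitem{TT} H.~L. Tanaka and L.-S. Tseng, \emph{Odd sphere bundles, symplectic
manifolds, and their intersection theory}, Camb. J. Math. \textbf{6} (2018),
213--266.

\bibitem{TY2} L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on
symplectic manifolds: II}, J. Differential Geom. \textbf{91} (2012), 417--443.

\bibitem{TZ} L.-S. Tseng and J.~Zhou, \emph{Symplectic flatness and twisted
primitive cohomology}, J. Geom. Anal. \textbf{32} (2022), article 282;
arXiv:2208.12189.

\bibitem{Zh} H.~Zhuang, \emph{A Serre type vanishing property of the twisted
primitive cohomology}, arXiv:2605.21410.

\end{thebibliography}

\end{document}
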